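\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\fix{{\mathrm{fix}}}
\def\im{{\mathrm{im}\,}}
\def\tr{{\mathrm{tr}}}
\def\End{{\mathrm{End}}}
\def\SL{{\mathrm{SL}}}
\def\PSL{{\mathrm{PSL}}}
\def\PGL{{\mathrm{PGL}}}
\def\SO{{\mathrm{SO}}}
\def\Gt{{\widetilde G}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\newtheorem*{candidate}{Candidate Theorem}
\newtheorem*{simple}{Simple Group Theorem}
\newtheorem*{semisimple}{Semisimple Group Theorem}
\newtheorem*{product}{Product Theorem}
\newtheorem*{smith}{Smith--Borel Theorem}
\newtheorem*{circlelemma}{Circle Lemma}
\newtheorem*{involution}{Involution Theorem}
\newtheorem*{clasp}{Edge Clasping Lemma}
\newtheorem*{surgery}{Surgery Theorem}
\newtheorem*{gluing}{Gluing Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Actions on mod 2 homology spheres]{Simple and semisimple groups which act on mod 2 homology 3-spheres}
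\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\PSL(2,q)$ acts on a mod 2 homology 3-sphere for every odd prime power $q$, and we find all of the finite simple and semisimple groups which have such an action.
\end{abstract}
\maketitle

\section{Introduction}

By geometrization, every finite group of orientation preserving diffeomorphisms of $S^3$ is conjugate to a subgroup of $\SO(4)$. How much of this restriction is forced by homology alone depends on the coefficients. Cooper and Long \cite{CL} showed that every finite group acts on some rational homology 3-sphere. At the other extreme, $A_5$ is the only non-abelian simple group which acts on an integral homology 3-sphere (see \cite{MZ2}). The mod 2 homology spheres lie between these two classes. They are common in knot theory, since the double branched cover of any knot is one.

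We use the following terminology. A {\it mod 2 homology sphere} is a closed connected orientable 3-manifold $M$ with $H_1(M;\F_2)=0$. Groups which act on manifolds are finite, and their actions are smooth, faithful, and orientation preserving, but need not be free. A group $G$ is {\it semisimple} if it is perfect and $G/Z(G)$ is a direct product of one or more non-abelian simple groups. If $A$ and $B$ each have a unique involution, then $A\circ B$ denotes the central product in which these involutions are identified.

Mecchia and Zimmermann studied the non-solvable groups which act on mod 2 homology spheres. For simple groups they obtained the following restriction.

\begin{candidate} \cite{MZ1,MZ2}
If a non-abelian finite simple group acts on a mod 2 homology sphere, then it is isomorphic to $\PSL(2,q)$ for some odd prime power $q$.
\end{candidate}

This leaves the problem of deciding which of the candidates really act. In 2004, Zimmermann \cite{Z1} constructed actions for various small values of $q$ and recorded the general case as open (see also \cite{Z2}, and see \cite{FM} for a more recent account of the classification problem). We show that all of the candidates act.

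\begin{simple}
A non-abelian finite simple group acts on a mod 2 homology sphere if and only if it is isomorphic to $\PSL(2,q)$ for some odd prime power $q\geq 5$.
\end{simple}

For semisimple groups the answer involves an arithmetic condition. Let $n(q)$ denote whichever of $(q-1)/4$ and $(q+1)/4$ is an integer, and let $k\cdot A_m$ denote the perfect central extension of $A_m$ by $\Z_k$.

\begin{semisimple}
A finite semisimple group acts on a mod 2 homology sphere if and only if it is isomorphic to $\PSL(2,q)$, to $\SL(2,q)$, to $6\cdot A_6$, or to $\SL(2,q)\circ\SL(2,q')$ with $\gcd(n(q),n(q'))=1$, where $q,q'\geq 5$ are odd prime powers.
\end{semisimple}

For example, $\SL(2,7)\circ\SL(2,11)$ acts, while $\SL(2,7)\circ\SL(2,9)$ does not. We obtain the actions of $\PSL(2,q)$ and $\SL(2,q)$ by restricting actions of larger groups.

\begin{product}
Let $q$ be an odd prime power, and let $B$ be the binary octahedral group or a generalized quaternion 2-group. Then each of $\PGL(2,q)\times\Z_2$ and $\SL(2,q)\circ B$ acts on a mod 2 homology sphere.
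\end{product}

The manifolds in these theorems can be chosen to be hyperbolic, because every closed oriented 3-manifold with a finite group action is equivariantly homology cobordant to a hyperbolic one \cite{AKMR}. We do not classify the solvable groups which act, nor arbitrary extensions of the above groups.

Our method comes from the work of Flapan, Mellor, and Naimi \cite{FMN} on polyhedral symmetries of complete graphs in $S^3$. They find obstructions by studying how fixed circles meet. For the converse they prove an Edge Embedding Lemma, in which an inverted edge is routed through the fixed circle of the involution that inverts it, and free orbits of edges are put in general position in the quotient and then lifted. We apply this construction to a subgraph of the complete graph whose vertices are the components of an invariant link, and we clasp the link along the embedded edges. In effect, this adds an adjacency matrix of our choice to the linking matrix. The inverted edges supply the terms which are needed to make the sum invertible mod 2, and surgery on the link then gives a mod 2 homology sphere.

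Surgery along free orbits of curves was used to control rational homology in \cite{CL,BP,BFMPZ}. For free actions, mod 2 homology is subject to parity obstructions, which are studied in \cite{Le,Pa,Da,SW}. We claim no novelty for the groups $\SL(2,q)$ and $6\cdot A_6$ by themselves, since they have a unique involution and belong to that theory. Our exclusion of $2\cdot A_7$ adapts an argument of Lee \cite{Le} to non-free actions.

\bigskip

\section{Necessity of the conditions}

From now on, 3-manifolds are oriented, and homology has coefficients in $\F_2$ unless we say otherwise. We write $\fix(g)$ for the fixed point set of $g$, and $D_m$ for the dihedral group of order $2m$. The stabilizer of a point is a finite subgroup of $\SO(3)$ which acts linearly near that point. So the {\it singular set}, consisting of the points with non-trivial stabilizer, is a graph. We will use three known results.

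\begin{smith} \cite[Chapter III]{Br}
The fixed point set of an involution of a mod 2 homology sphere is empty or a single circle. If $D_2$ acts on a mod 2 homology sphere, then either $D_2$ has exactly two fixed points, or exactly one of its three involutions has empty fixed point set.
\end{smith}

\begin{circlelemma}
Suppose that $H$ acts on a connected 3-manifold and leaves a smooth circle $C$ invariant. Then every element which reverses $C$ is an involution with a fixed point. The subgroup $H_0$ which preserves the orientation of $C$ is abelian. The subgroup $K$ which fixes $C$ pointwise is cyclic, and so is $H_0/K$.
\end{circlelemma}

This follows from the action on the normal bundle of $C$ (compare \cite[Proposition 1]{Me}). In particular, $H$ is solvable. Thus if a non-solvable group acts on a mod 2 homology sphere, then its central involutions have no fixed points.

\begin{involution} \cite[Corollary in \S 1]{Me}
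If a semisimple group acts on a closed 3-manifold and contains an involution whose fixed point set is non-empty and connected, then it is isomorphic to $\PSL(2,q)$ or $\SL(2,q)\circ\SL(2,q')$ for some odd prime powers $q,q'\geq5$.
\end{involution}

For a finite group $\Gamma\leq\SO(3)$, let $\Gamma^*$ denote its preimage in $\mathrm{SU}(2)$. We recall some facts about $\SL(2,q)$ for odd $q\geq 5$ (see \cite[Chapter 3, \S 6]{Su}). This group is perfect, its Sylow 2-subgroups are generalized quaternion, and its other Sylow subgroups are abelian. It contains $A_4^*$, and it contains $S_4^*$ if $q\equiv\pm1\pmod 8$. Its only involution is $-1$. The elements of order 4 are those of trace 0, and they are all conjugate. The centralizer $T(a)$ of such an element $a$ is cyclic of order $4n(q)$.

We write $[a,b]$ for the image of $(a,b)$ in a central product. The group $\SL(2,q)\circ\SL(2,q')$ has the central involution $z=[-1,1]$. Its other involutions are the elements $[a,b]$ where $a$ and $b$ have order 4, and these are all conjugate. The centralizer of $[a,b]$ consists of the pairs which centralize both $a$ and $b$ together with the pairs which invert both.

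\begin{thm}\label{gcd}
Let $q,q'\geq 5$ be odd. If $G=\SL(2,q)\circ\SL(2,q')$ acts on a mod 2 homology sphere, then $\gcd(n(q),n(q'))=1$.
\end{thm}

\begin{proof}
Let $n=n(q)$, $n'=n(q')$, and $d=\gcd(n,n')$. The image in $G$ of a diagonally embedded quaternion group of order 8 is a copy of $D_2$ whose involutions are conjugate in $G$. By the Smith--Borel Theorem it fixes a point $p$. It follows that every involution $t=[a,b]\neq z$ fixes a circle.

The image $A$ of $T(a)\times T(b)$ leaves $\fix(t)$ invariant. If some element of $A$ reversed this circle, then the abelian group $A$ would be generated by involutions. However, $[a,1]\in A$ has order 4. So by the Circle Lemma, $A/K$ is cyclic, where $K$ is the subgroup of $A$ which fixes $\fix(t)$ pointwise. Now $|A|=8nn'$, and the exponent of $A$ divides $4nn'/d$. Hence $|K|\geq 2d$.

The stabilizer of $p$ is a non-cyclic finite subgroup of $\SO(3)$, and it does not contain $z$. We have shown that each of its axes of even order has order at least $2d$. But every dihedral or polyhedral group has an axis of order exactly 2. Thus $d=1$.
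\end{proof}

The next lemma is a case of Lee's semicharacteristic obstruction \cite{Le}. We include a proof in the form that we need.

\begin{lemma}\label{lee}
Suppose that $D_3$ acts on a closed connected 3-manifold $P$, that $\dim H_1(P)=2$, and that the elements of order 3 act trivially on $H_1(P)$. Then the action is not free.
\end{lemma}

\begin{proof}
Suppose that it is free. Let $g,s\in D_3$ have orders 3 and 2, and let $P'=D_3\times_{\gen{s}}P$. The map $P/\gen{s}\to P/D_3$ has degree 3, so $[P']=3[P]$ in the bordism group $\Omega_3(BD_3)=H_3(D_3;\Z)$. Hence $D_3$ acts freely on a compact 4-manifold $W$ whose boundary consists of $P'$ and three copies of $P$.

The element $e=g+g^2$ is a central idempotent of $\F_2D_3$. For any module $U$, the action of $g$ makes $eU$ a vector space over $\F_4$. Let $d(U)$ be its dimension. Then $d$ is additive on exact sequences and is unchanged by duality. Since $d(\F_2D_3)=2$, we have $\sum(-1)^id(H_i(W))=2\chi(W/D_3)$. Let $j:H_2(W)\to H_2(W,\partial W)$ be the natural map. The exact sequence of the pair and Lefschetz duality give
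$$d(\im j)\equiv d(H_0(\partial W))+d(H_1(\partial W))\pmod 2.$$
The copies of $P$ contribute 0 to the right side. The module $H_0(P')\oplus H_1(P')$ is free of rank 3 over $\F_2\gen{g}$, so it contributes 3. Thus $d(\im j)$ is odd.

Now consider the form $\beta(x,y)=x\cdot sy$ on $eH_2(W)$, whose radical is $e(\ker j)$. A generic surface meets its image under $s$ in a finite set on which $s$ acts freely. So $\beta(x,x)=0$. Also $\beta(gx,y)=\beta(x,gy)$, and hence $\beta$ is the trace of an $\F_4$-bilinear form $\beta'$. For every $\alpha\in\F_4$, the trace of $\alpha^2\beta'(x,x)$ is $\beta(\alpha x,\alpha x)=0$. Thus $\beta'$ is alternating, and its rank $d(\im j)$ is even. This is a contradiction.
\end{proof}

\begin{thm}\label{A7}
Neither $2\cdot A_7$ nor $6\cdot A_7$ acts on a mod 2 homology sphere.
\end{thm}

\begin{proof}
The quotient of a mod 2 homology sphere by $\Z_3$ is again a mod 2 homology sphere, by transfer. So it suffices to rule out an action of $2\cdot A_7$ on a mod 2 homology sphere $M$. The only involution of this group is central, so all point stabilizers have odd order.

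Let $V=\gen{(12)(34),(13)(24)}$. Let $Q$ and $H$ be the preimages in $2\cdot A_7$ of $V$ and of $\gen{V,(567),(12)(56)}$. Then $Q$ is a quaternion group of order 8 which acts freely, and $H/Q\cong D_3$ acts on $P=M/Q$. The involutions of $D_3$ have no fixed points in $P$, since their preimages are non-trivial 2-elements. Because $H_1(M)=0$, we have $H_1(P)\cong H_1(Q)\cong V$, where $D_3$ acts on $V$ by conjugation. Thus an element $g\in D_3$ of order 3 acts trivially on $H_1(P)$.

Let $s\in D_3$ be an involution. By the Circle Lemma, $D_3$ leaves no circle in $P$ invariant. So $s$ interchanges the components of $\fix(g)$ in pairs. On one component from each pair, perform Dehn surgery along the slope given by a meridian plus twice a longitude. Use $s$ to transport this surgery to the other component. On each boundary torus $g$ is a translation of order 3 in the direction of the old meridian, which meets the new meridian twice. Hence $g$ extends freely over the new solid torus. The old and new meridians agree mod 2, so the module $H_1(P)$ is unchanged. This contradicts Lemma \ref{lee}.
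\end{proof}

\begin{thm}\label{necessary}
If a semisimple group $G$ acts on a mod 2 homology sphere, then $G$ is one of the groups in the Semisimple Group Theorem.
\end{thm}

\begin{proof}
If some involution has a fixed point, then it fixes a single circle, and we apply the Involution Theorem and Theorem \ref{gcd}. Otherwise, the Smith--Borel Theorem shows that $G$ does not contain $D_2$. A non-solvable group cannot have cyclic Sylow 2-subgroups, so those of $G$ are generalized quaternion. The Brauer--Suzuki Theorem \cite{BS} then says that the quotient of $G$ by its largest normal subgroup of odd order has a center of order 2. Every solvable normal subgroup of $G$ is central. Thus $|Z(G)|$ is twice an odd number, and $G/Z(G)$ has dihedral Sylow 2-subgroups. In particular, $G/Z(G)$ has only one simple factor.

By the Gorenstein--Walter Theorem \cite{GW}, a simple group with dihedral Sylow 2-subgroups is $A_7$ or $\PSL(2,q)$ with $q\geq5$ odd. The Schur multiplier has order 6 for $A_7$ and for $\PSL(2,9)\cong A_6$, and has order 2 in the other cases. So $G$ is $\SL(2,q)$, $6\cdot A_6$, $2\cdot A_7$, or $6\cdot A_7$. Theorem \ref{A7} excludes the last two groups.
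\end{proof}

\bigskip

\section{Embedding and Surgery Lemmas}

We will construct our examples in two stages. One stage produces an action with the right fixed point sets on some 3-manifold. The other, which is the subject of this section, removes the homology of that manifold without disturbing the singular set.

Let $G$ act on a closed connected 3-manifold $M$. We call the action {\it admissible} if the following conditions hold.

\begin{enumerate}
\item At most one involution has empty fixed point set. If there is such an involution, it is central and we denote it by $z$.
\item There is an involution other than $z$, and the fixed point set of every such involution is a single circle.
\item If $s$ and $t$ are commuting involutions and $z\notin\gen{s,t}$, then $\fix(s)$ meets $\fix(t)$.
\end{enumerate}

If $z$ exists, then (3) follows from (1) and (2). For if $s$ commutes with $t$ and has no fixed point on the circle $\fix(t)$, then $s$ and $z$ induce the same half turn of that circle. By the Circle Lemma this gives $sz\in\gen{t}$.

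We say that $G$ has the {\it inversion property} if every element of odd order which is conjugate to its inverse is conjugate to its inverse by an involution. A {\it free link} is a $G$-invariant link whose components are permuted freely by $G$. Such a link misses the singular set. All of our framings will be $G$-invariant, so that $G$ acts on the result of surgery.

\begin{surgery}
Suppose that $G$ has the inversion property and acts admissibly on $M$. Then surgery on some framed free link in $M$ yields a mod 2 homology sphere.
\end{surgery}

Given a framed free link $L$, let $X$ be its exterior and let $F$ be the $\F_2$-vector space whose basis is the set of components of $L$. Thus $F$ is a free $\F_2G$-module. We write $x\cdot y$ for the dot product in this basis. Let $\mu,\lambda:F\to H_1(X)$ send each component to its meridian and to its longitude respectively. The first homology of the surgered manifold is the cokernel of $\lambda$.

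The following lemma is our version of the Edge Embedding Lemma of \cite{FMN}.

\begin{clasp}
Let $L$ be a framed free link, and let $\gamma$ be a $G$-invariant graph whose vertices are the components of $L$, with loops allowed but no multiple edges. Let $a$ be its adjacency matrix, with diagonal entry 1 at each loop. Suppose that every element of $G$ which interchanges two distinct adjacent vertices has a fixed point in $M$. Then there is a framed free link $L'$, with equivariant identifications $F'=F$ and $H_1(X')=H_1(X)$, such that $\mu'=\mu$ and $\lambda'=\lambda+\mu a$.
\end{clasp}

\begin{proof}
Call a matrix {\it realizable} if every framed free link with the given $G$-set of components can be modified in this way. A sum of realizable matrices is realizable, so we may treat one orbit of edges at a time. An orbit of loops is realized by changing the framing. For the other edges we use the following move.

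Let $Z=D^2\times[0,1]$ be a cylinder in $M$ whose stabilizer $K$ acts by rotations of $D^2$, and which is disjoint from its other translates. Suppose that $L$ meets $Z$ in vertical strands, and let $v\in F$ be the sum over these strands of the components containing them. We replace the strands by their images under the full twist $(w,h)\mapsto(e^{2\pi ih}w,h)$. The twist commutes with $K$, so we can do this equivariantly in all of the translates of $Z$. We obtain a framed free link $L'$ whose components correspond to those of $L$.

Let $X_0$ be the part of $X$ outside of these cylinders. The surface $X\cap\partial Z$ is connected. Its first homology maps onto $H_1(X\cap Z)$, and the kernel is spanned by the sums of the two end meridians of each strand. By Mayer--Vietoris, $H_1(X)$ is the quotient of $H_1(X_0)$ by the translates of these classes. The same description applies to $H_1(X')$. This identifies the two modules so that $\mu'=\mu$. A vertical arc of a longitude can be pushed into $\partial Z$, so that it runs across the bottom, up the side, and back across the top. The twist changes this path by one circuit around $\partial D^2$, whose class is $\mu(v)$. Therefore
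$$\lambda'(x)=\lambda(x)+\mu\Big(\sum_{gK\in G/K}(x\cdot gv)\,gv\Big).$$

Let $Y$ be the singular set. Then $M-Y$ is connected, and it covers the 3-manifold $(M-Y)/G$. Consider first an edge $\{c,c'\}$ whose ends are distinct and are not interchanged by any element of $G$. Join $c$ to $c'$ by a path in $M-Y$. After a small perturbation, its projection is a simple arc whose interior misses the projection of $L$. Then the translates of the path are pairwise disjoint. A thin neighborhood of the path is a cylinder as above with $K=1$ and $v=c+c'$. The edge has trivial stabilizer, so the move realizes the adjacency matrix of its orbit plus an invariant diagonal matrix. Hence the orbit is realizable.

Now consider an edge $\{c,tc\}$ whose ends are interchanged by an involution $t$. Choose a point of $\fix(t)$ whose stabilizer $K$ is cyclic, and let $Z$ be a small cylinder about this point whose axis lies in $\fix(t)$. Join $c$ by a path in $M-Y$ to a vertical segment in $Z$ other than the axis, and put its projection in general position as before. In the quotient, push a finger of the image of $c$ along this arc until it meets the image of $Z$ in exactly the image of the segment. Lifting this isotopy, we arrange that $Z$ contains one strand of $kc$ for each $k\in K$, and no other strands. The move now realizes the union of the orbits of the edges $\{c,kc\}$ with $k\in K$. For $k=1$ these are loops. For $k\neq 1,t$ we have $k^2\neq1$, so the ends of $\{c,kc\}$ are not interchanged by any element. We have already realized all of these extra orbits. Adding them again leaves only the orbit of $\{c,tc\}$.
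\end{proof}

\medskip

Next we show that admissibility determines the homology of the exterior.

\begin{lemma}\label{free}
Suppose that $G$ acts admissibly on $M$, and let $L$ be a free link whose components span $H_1(M)$. Then $H_1(X)\cong F$ as $\F_2G$-modules.
\end{lemma}

\begin{proof}
Let $m$ be the number of components of $L$. We have $H_2(M,X)\cong F$ and $H_1(M,X)=0$. The map $H_2(M)\to F$ records intersection numbers with the components, so it is injective by Poincar\'e duality. This gives an exact sequence
\begin{equation}\label{sequence}
0\to H_2(M)\to F\xrightarrow{\ \mu\ } H_1(X)\to H_1(M)\to 0.
\end{equation}
Hence $\dim H_1(X)=m$. This count applies to any link which spans the first homology of a closed connected 3-manifold.

We will use the following observation. If a simplicial involution $t$ of a finite connected complex $Z$ has non-empty connected fixed point set, then the projection induces an isomorphism $H_1(Z)/(1+t)H_1(Z)\cong H_1(Z/t)$. Indeed, the lifts of 1 and $t$ to the universal cover form the group $\pi_1(Z)\rtimes\gen{t}$, where the base point lies in $\fix(t)$. Armstrong's Theorem \cite{Ar} says that $\pi_1(Z/t)$ is the quotient of this group by the subgroup generated by the elements with fixed points. Since $\fix(t)$ is connected, the non-trivial elements with fixed points are the conjugates of $t$. The observation follows by abelianizing.

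Let $E$ be a maximal elementary abelian 2-subgroup of $G$. If $z$ exists, then $E$ properly contains $\gen{z}$. Choose subgroups $1=E_0<\dots<E_r=E$, each of index 2 in the next, with $z\notin E_{r-1}$. The group $E_{i+1}/E_i$ acts on $M/E_i$ and on $X/E_i$. In both cases its fixed point set is the image of the union of the circles $\fix(t)$ with $t\in E_{i+1}-E_i$ and $t\neq z$. There is at least one such $t$. The product of two of them lies in $E_i$ and hence is not $z$, so their circles meet by condition (3). Thus the fixed point set is non-empty and connected.

By applying the observation $r$ times, we see that $H_1(X/E)$ is the module of coinvariants $H_1(X)_E$, and that $H_1(M)$ maps onto $H_1(M/E)$. So $L/E$ is a link with $m/|E|$ components which spans the first homology of the closed 3-manifold $M/E$. It follows that $\dim H_1(X)_E=m/|E|$. By Nakayama's Lemma, $H_1(X)$ is generated over the local ring $\F_2E$ by $m/|E|$ elements. Since it has dimension $m$, it is free over $\F_2E$. Chouinard's Theorem \cite{Ch} states that an $\F_2G$-module is projective if its restriction to every elementary abelian 2-subgroup is projective. Thus $H_1(X)$ is projective.

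Finally, by counting the fixed simplices of an invariant triangulation, we see that the Brauer character of $\sum(-1)^iH_i(M)$ takes the value $\chi(\fix(g))$ at each element $g$ of odd order. This is 0, because $\fix(g)$ is empty or a closed manifold of odd dimension. Since $H_0(M)\cong H_3(M)$, the modules $H_1(M)$ and $H_2(M)$ have the same composition factors. By (\ref{sequence}), so do $H_1(X)$ and $F$. Projective $\F_2G$-modules with the same composition factors are isomorphic \cite[\S16.1]{Se}.
\end{proof}

\medskip

The remaining two lemmas tell us which graph $\gamma$ to use. The first is a consequence of the work of Gow and Willems \cite{GoW} and Gow and Murray \cite{GM} on quadratic projective modules. We give a direct proof.

\begin{lemma}\label{form}
Suppose that $G$ has the inversion property. Let $\kappa$ be a finite field of characteristic 2, and let $V$ be an absolutely simple $\kappa G$-module with a non-degenerate invariant symmetric bilinear form $b$. Then $b(tv,v)\neq0$ for some involution $t\in G$ and some $v\in V$.
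\end{lemma}

\begin{proof}
Suppose not. Then for every involution $t$ the form $b_t(v,w)=b(tv,w)$ is alternating. This remains true when we extend scalars to the algebraic closure $\overline\kappa$. Let $\tau:G\to\overline\kappa$ be the trace function of $V$. Since $b$ is invariant, $\tau(g)=\tau(g^{-1})$.

Let $g$ have odd order and be conjugate to $g^{-1}$, and choose an involution $t$ which inverts it. The form $b$ pairs the eigenspaces $V_\zeta$ and $V_{\zeta^{-1}}$ of $g$ perfectly, and $t$ maps one onto the other. So $b_t$ is non-degenerate on each $V_\zeta$. Thus every eigenspace has even dimension, and $\tau(g)=0$.

It follows that on the elements of odd order we can write $\tau(g)=f(g)+f(g^{-1})$ for some class function $f$. By Brauer's theorem, the trace functions of the simple $\overline\kappa G$-modules form a basis for the $\overline\kappa$-valued class functions on these elements. Inversion permutes this basis and fixes $\tau$. Hence the coefficient of $\tau$ in $f(g)+f(g^{-1})$ is 0, which is impossible.
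\end{proof}

Let $R=\End_G(F)$, and let $x^*$ denote the transpose of $x\in R$ with respect to the basis of components. Then $R\cong M_r(\F_2)\otimes\F_2G$, where $r$ is the rank of $F$, and $*$ acts by transposition on the first factor and by $g\mapsto g^{-1}$ on the second.

\begin{lemma}\label{matrix}
Suppose that $G$ has the inversion property. Let $\mu,\lambda\in R$ satisfy $\mu R+\lambda R=R$ and $\mu\lambda^*=\lambda\mu^*$. Then $\lambda+\mu a$ is invertible for some $a\in R$ with $a^*=a$.
\end{lemma}

\begin{proof}
Let $\overline R$ be the quotient of $R$ by its Jacobson radical. An element of $R$ is invertible if its image in $\overline R$ is. The ring $\overline R$ is a product of simple factors $\End_\kappa(W)$, where $W=V^r$ for a simple module $V$ with endomorphism field $\kappa$. The involution $*$ interchanges some of these factors in pairs. On each of the others it is the adjoint with respect to a non-degenerate form $b$, which is the orthogonal sum of $r$ copies of an invariant form on $V$. This form is hermitian if $*$ is non-trivial on $\kappa$, and is symmetric bilinear otherwise (see \cite[\S4]{KMRT}).

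We first show that every self-adjoint element of $\overline R$ lifts to a self-adjoint element of $R$. Let $S$ be the additive group of those which do. It contains every element $x+x^*$, and it is closed under $s\mapsto x^*sx$. In particular, we can consider each invariant factor or pair of factors separately. For a pair of factors or a hermitian factor, there is a central element $e$ with $e+e^*=1$. Then every self-adjoint $s$ equals $es+(es)^*$ and lies in $S$.

Suppose that $b$ is symmetric bilinear. If $s$ is self-adjoint, then $b(sv,v)=\ell_s(v)^2$ for a linear functional $\ell_s$ on $W$, because $\kappa$ is perfect. If $\ell_s=0$, then the form $b(sv,w)$ is alternating. So it is the sum of a form and its transpose, and hence $s=x+x^*\in S$. The involutions of $G$ give self-adjoint elements of $R$. Thus by Lemma \ref{form}, there is an $s_0\in S$ with $\ell_{s_0}\neq0$. Given any self-adjoint $s$, choose $x$ with $\ell_{s_0}\circ x=\ell_s$. Then $s+x^*s_0x$ has zero functional, and so $s\in S$.

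It now suffices to find $a$ in each invariant factor or pair of factors of $\overline R$. For a pair, write $\mu=(\mu_1,\mu_2^*)$ and $\lambda=(\lambda_1,\lambda_2^*)$, where $\mu_i,\lambda_i\in\End_\kappa(W)$. Our hypotheses give
$$\im\mu_1+\im\lambda_1=W,\qquad \ker\mu_2\cap\ker\lambda_2=0,\qquad \mu_1\lambda_2=\lambda_1\mu_2.$$
Choose $a_1$ which vanishes on a complement of $\ker\lambda_1$, and such that $\mu_1a_1$ maps $\ker\lambda_1$ onto a complement of $\im\lambda_1$. Then $\lambda_1+\mu_1a_1$ is invertible. If $(\lambda_2+a_1\mu_2)v=0$, then applying $\mu_1$ gives $(\lambda_1+\mu_1a_1)\mu_2v=0$. Hence $\mu_2v=\lambda_2v=0$, and $v=0$. So we can take $a=(a_1,a_1^*)$.

For an invariant factor, we have $\ker\mu^*\cap\ker\lambda^*=0$. The formula
$$\beta(\mu^*v,\mu^*w)=b(\lambda^*v,\mu^*w)=b(\mu^*v,\lambda^*w)$$
defines a form $\beta$ on $\im\mu^*$, which is hermitian or symmetric according to the type of $b$. Every form of this type on a subspace extends to $W$, and so it can be written as $b(av,w)$ with $a^*=a$. Thus we can choose a self-adjoint $a$ such that $\beta(v,w)+b(av,w)$ is non-degenerate on $\im\mu^*$. If $(\lambda^*+a\mu^*)v=0$, then $\mu^*v$ lies in the radical of this form. Hence $\mu^*v=\lambda^*v=0$, and $v=0$. So $\lambda^*+a\mu^*$ is invertible, as is its adjoint $\lambda+\mu a$.
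\end{proof}

\begin{proof}[Proof of the Surgery Theorem]
Choose loops which span $H_1(M)$ and miss the singular set $Y$. By general position, we can assume that they project to disjoint simple closed curves in $(M-Y)/G$. Their translates then form a free link $L$, to which we give any invariant framing. Using Lemma \ref{free}, we identify $H_1(X)$ with $F$, so that $\mu,\lambda\in R$.

The map $(x,y)\mapsto\mu x+\lambda y$ from $H_1(\partial X)=F\oplus F$ to $H_1(X)$ is onto by (\ref{sequence}). It splits because $F$ is free, and hence $\mu R+\lambda R=R$. By duality, its kernel is its own orthogonal complement with respect to the intersection form $x\cdot y'+y\cdot x'$ of $\partial X$. For each $u\in F$, the pair $(\lambda^*u,\mu^*u)$ is orthogonal to the kernel and so belongs to it. Thus $\mu\lambda^*=\lambda\mu^*$.

By Lemma \ref{matrix}, there is an invariant symmetric matrix $a$ such that $\lambda+\mu a$ is invertible. If $z$ exists, let $d$ be the invariant diagonal matrix whose entry at $c$ is the $(c,zc)$ entry of $a$, and replace $a$ by $a+(1+z)d$. Now all of the $(c,zc)$ entries are 0. Since $1+z$ is central in $R$ and has square 0, the element $\lambda+\mu a$ is still invertible.

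So $a$ is the adjacency matrix of an invariant graph in which $z$ interchanges no two adjacent vertices. An element which interchanges two vertices is an involution, and every involution other than $z$ has a fixed point. The Edge Clasping Lemma therefore gives a framed free link $L'$ for which $\lambda'$ is onto. Surgery on $L'$ yields a mod 2 homology sphere.
\end{proof}

\bigskip

\section{Gluing Lemmas}

In order to apply the Surgery Theorem we need a supply of admissible actions. We will build a manifold containing the fixed circles of the involutions out of two orbits of blocks, and then cap off its boundary. When a group acts on a disconnected manifold, we require that no non-trivial element fixes a component pointwise.

Throughout this section, $\Gt$ is a finite group with a central involution $\varepsilon$, and $G=\Gt/\gen{\varepsilon}$. We assume that
\begin{itemize}
\item[$(*)$] every prime $p$ which divides $|H_2(\Gt;\Z)|$ is odd, and for each such $p$ the Sylow $p$-subgroups of $\Gt$ are abelian.
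\end{itemize}

\begin{lemma}\label{cap}
Let $G$ act on a compact 3-manifold $N$ so that the action on $\partial N$ is free. Suppose that the principal $G$-bundle $\partial N\to\partial N/G$ lifts to a principal $\Gt$-bundle. Then $G$ acts on a closed connected 3-manifold in which every involution has the same fixed point set as it has in $N$.
\end{lemma}

\begin{proof}
By transfer, the $p$-part of $H_2(\Gt;\Z)$ is the image of the second homology of a Sylow $p$-subgroup. The second homology of an abelian group is its exterior square, and is generated by classes of tori. So by $(*)$, the class of $\partial N/G$ in $\Omega_2(BG)=H_2(G;\Z)$ is represented by a union of tori whose monodromy groups have odd order. Hence there is a compact 3-manifold with a free $G$-action whose boundary is the union of $-\partial N$ and some tori, where the stabilizer of each torus has odd order and acts by translations.

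Attach this manifold to $N$. Translations of $S^1\times S^1$ extend over $S^1\times D^2$, so we can fill in the tori equivariantly. No involution acquires a new fixed point. Finally, we make the manifold connected by forming equivariant connected sums at pairs of free orbits.
\end{proof}

For the rest of this section, let $\Gamma\leq\SO(3)$ be $A_4$, $S_4$, or a dihedral 2-group of order at least 4. The axis of each involution $t\in\Gamma$ is reversed by some element of $\Gamma$. Let $K_t$ denote the group of all rotations in $\Gamma$ about this axis.

\begin{lemma}\label{block}
The group $\Gamma$ acts on a handlebody $U$ so that the fixed point set of each involution $t$ is a single arc $\alpha_t$. The endpoints of $\alpha_t$ have stabilizer $K_t$, and they are interchanged by the elements which reverse the axis of $t$. Every other point of $\partial U$ has trivial stabilizer.
\end{lemma}

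\begin{proof}
We start with the unit ball. If $\Gamma$ is dihedral, there is nothing more to do. Otherwise, we join the two ends of each axis of order 3 by a 1-handle $D^2\times[-1,1]$, on which the stabilizer of the axis acts linearly. This completes the construction for $A_4$.

For $S_4$, each of the four handles has stabilizer $D_3$. So each transposition fixes its axis in the ball together with a diameter of $D^2\times\{0\}$ in each of two handles. The endpoints of the axes of the transpositions form one orbit of 12 points. The endpoints of the diameters form two orbits of 12 points, and each diameter has one end in each of these orbits. Choose a transposition $t$. Join one end of its axis to one end of a diameter fixed by $t$, using a 1-handle whose core is fixed by $t$, and attach all 12 translates of this handle. Now the two ends of the axis of each transposition are joined to its two diameters, forming a single arc.
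\end{proof}

Choose one involution from each of the $r$ conjugacy classes of involutions in $\Gamma$, and let $\alpha_1,\dots,\alpha_r$ be their arcs in $U$. For the $i$th involution $t$, let $x_i\in\Gamma^*$ generate the preimage of $K_t$, and let $y_i\in\Gamma^*$ be an element which reverses the axis. Then $y_ix_iy_i^{-1}=x_i^{-1}$.

\begin{gluing}
Let $\varphi,\psi:\Gamma^*\to\Gt$ be injective homomorphisms which send $-1$ to $\varepsilon$, and let $g_1,\dots,g_r\in\Gt$. Let $t_i$ be the involution in the image of $\gen{\varphi(x_i)}$ in $G$. Suppose that:
\begin{enumerate}
\item $g_i\psi(x_i)g_i^{-1}=\varphi(x_i)$ for each $i$.
\item The centralizer of $t_i$ in $G$ is generated by the images of $\varphi(x_i)$, $\varphi(y_i)$, and $g_i\psi(y_i)g_i^{-1}$.
\item $G$ has a central involution $z$, and every involution of $G$ is conjugate to exactly one of $z,t_1,\dots,t_r$.
\end{enumerate}
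Then $G$ has an admissible action.
\end{gluing}

\begin{proof}
Both $\varphi$ and $\psi$ induce embeddings of $\Gamma$ in $G$. Using these we form $U_\varphi=G\times_\varphi U$ and $U_\psi=G\times_\psi(-U)$, whose points we denote by $[g,u]_\varphi$ and $[g,u]_\psi$. Let $\Delta_i\subseteq\partial U$ be a small disk, invariant under $x_i$, about one endpoint of $\alpha_i$. Let $N$ be obtained from $U_\varphi\cup U_\psi$ by the identifications
\begin{equation}\label{glue}
[g,u]_\varphi=[gg_i,u]_\psi\qquad\text{for } g\in G,\ u\in\Delta_i.
\end{equation}
These are well defined by hypothesis (1). Thus $G$ acts on the compact oriented 3-manifold $N$. By Lemma \ref{block}, the action on $\partial N$ is free, and hence the fixed point set of each involution is a union of circles.

The arcs $[1,\alpha_i]_\varphi$ and $[g_i,\alpha_i]_\psi$ share an endpoint, so they lie on a single component $C_i$ of $\fix(t_i)$. The first arc is invariant under $\varphi(x_i)$ and $\varphi(y_i)$, and the second is invariant under $g_i\psi(y_i)g_i^{-1}$. By hypothesis (2), $C_i$ is invariant under the centralizer of $t_i$. Now every component of the fixed point set of an involution $t$ contains a translate of one of these arcs. So it equals $gC_j$ for some $j$ and some $g$ with $t=gt_jg^{-1}$. It follows from hypothesis (3) that $\fix(z)$ is empty and $\fix(t_i)=C_i$.

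It remains to check the hypothesis of Lemma \ref{cap}. Let $\Sigma$ be obtained from $\partial U$ by removing the interiors of the translates of the disks $\Delta_i$. The surface $\Sigma/\Gamma$ is connected and has non-empty boundary, so its fundamental group is free. Hence $\Sigma=\Sigma^*/\{\pm1\}$ for some principal $\Gamma^*$-bundle $\Sigma^*$ over $\Sigma/\Gamma$. The preimage of $\partial\Delta_i$ in $\Sigma^*$ has stabilizer $\gen{x_i}$. Since hypothesis (1) holds in $\Gt$, we can use formula (\ref{glue}), with $g\in\Gt$ and $u$ in this preimage, to glue $\Gt\times_\varphi\Sigma^*$ to $\Gt\times_\psi\Sigma^*$. The result is a principal $\Gt$-bundle whose quotient by $\varepsilon$ is $\partial N$.

Lemma \ref{cap} now gives an action which satisfies the first two conditions of admissibility. Since $z$ exists, it also satisfies the third.
\end{proof}

\bigskip

\section{Actions of $\PSL(2,q)$}

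By the Candidate Theorem, the Simple Group Theorem will follow once we have an action of each $\PSL(2,q)$. We begin with two lemmas about $2\times2$ matrices. The first will give the inversion property, and the second will give the homomorphism $\psi$.

\begin{lemma}\label{invert}
Let $g,h\in\SL(2,\kappa)$, where $\kappa$ is a field of characteristic other than 2. If $g^2\neq1$ and $hgh^{-1}=g^{-1}$, then $h$ has order 4.
\end{lemma}

\begin{proof}
The matrix $w=g-g^{-1}$ is non-zero and has trace 0, so it is not scalar. By the polarized Cayley--Hamilton identity, $0=hw+wh=\tr(h)w+\tr(hw)I$. Thus $\tr(h)=0$, and $h^2=-1$.
\end{proof}

\begin{lemma}\label{twist}
Let $a\in\SL(2,q)$ have order 4, let $y\in\SL(2,q)$ invert $a$, and let $u\in T(a)$. Then there is a $w\in\mathrm{GL}(2,q)$ which centralizes $T(a)$ and satisfies $wyw^{-1}=uy$. If $u$ generates $T(a)$, then $\det w$ is not a square.
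\end{lemma}

\begin{proof}
The algebra $\F_q[a]$ is isomorphic to $\F_q\times\F_q$ or $\F_{q^2}$. Conjugation by $y$ induces its non-trivial automorphism $w\mapsto\overline w$, we have $\det w=w\overline w$, and $T(a)$ consists of its elements of determinant 1. By Hilbert's Theorem 90 (which is immediate for $\F_q\times\F_q$), there is a unit $w$ with $u=w\overline w^{\,-1}$. Then $wyw^{-1}=uy$. If $\det w=k^2$ with $k\in\F_q$, then $w/k\in T(a)$ and $u=(w/k)^2$. Since $T(a)$ has even order, $u$ is then not a generator.
\end{proof}

\begin{prop}\label{products}
Let $q\geq5$ be odd, and let $\Gamma$ be $S_4$ or a dihedral 2-group of order at least 4. Suppose that there is an embedding $\theta:\Gamma^*\to\SL(2,q)$. Then $\SL(2,q)\circ\Gamma^*$ acts on a mod 2 homology sphere. If $\Gamma=S_4$, then so does $\PSL(2,q)\times\Z_2$.
\end{prop}

\begin{proof}
For the first group, let $\sigma:\Gamma^*\to B$ be the identity map of $B=\Gamma^*$. For the second, let $\sigma:S_4^*\to B=\Z_2$ be the sign homomorphism. Let $\Gt=\SL(2,q)\times B$ and $\varepsilon=(-1,\sigma(-1))$, so that $G$ is the group in question. Since $\SL(2,q)$ is perfect, $H_2(\Gt;\Z)$ is the direct sum of the second homology groups of the factors. These have odd order, because cyclic and generalized quaternion groups have trivial second homology. The Sylow subgroups of $\Gt$ of odd order are abelian. Thus $(*)$ holds.

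Let $\delta$ be conjugation by a matrix whose determinant is not a square, and let $\varphi=(\theta,\sigma)$ and $\psi=(\delta\theta,\sigma)$. Let $b_i\in\gen{x_i}$ have order 4, and let $u_i$ generate $T_i=T(\theta(b_i))$. Any two matrices of non-square determinant differ by a scalar multiple of an element of $\SL(2,q)$. So by Lemma \ref{twist}, there is a $g_i\in\SL(2,q)\times1$ such that
$$g_i\psi(x_i)g_i^{-1}=\varphi(x_i)\qquad\text{and}\qquad g_i\psi(y_i)g_i^{-1}=(u_i,1)\varphi(y_i).$$
This gives hypothesis (1) of the Gluing Lemma. It also shows that the three elements in hypothesis (2) generate the same group as $T_i\times\gen{\sigma(x_i)}$ and $\varphi(y_i)$.

Suppose that $B=\Gamma^*$. The involutions of $G$ are $z=[-1,1]$ and the elements $[a,b]$ where $a$ and $b$ have order 4. All such $a$ are conjugate, and $b$ and $-b$ are conjugate to exactly one $b_i$. Since $t_i=[\theta(b_i),b_i]$, hypothesis (3) holds. The centralizer of $t_i$ consists of the pairs which centralize both entries or invert both. The centralizer of $b_i$ in $\Gamma^*$ is $\gen{x_i}$, and $\varphi(y_i)$ inverts both entries. So hypothesis (2) holds.

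Suppose that $B=\Z_2=\gen{z}$. Here $r=2$, and $x_1$ and $x_2$ project to a 4-cycle and a transposition. Thus $\sigma(x_1)=\sigma(x_2)=z$. The first coordinates of $t_1$ and $t_2$ are involutions, and their second coordinates are 1 and $z$ respectively. Since all involutions of $\PSL(2,q)$ are conjugate, hypothesis (3) holds. The centralizer of $t_i$ is generated by $z$ and the images of $T_i$ and $\theta(y_i)$. So hypothesis (2) holds.

In both cases, the Gluing Lemma gives an admissible action. An element of $G$ of odd order has a unique lift $(g,g')\in\Gt$ of odd order. If the element is conjugate to its inverse, then so are $g$ and $g'$. By Lemma \ref{invert}, $g$ is inverted by an element $h$ of order 4 (if $g=1$, any such element will do). If $B=\Gamma^*\leq\SL(2,\mathbb C)$, then $g'$ is likewise inverted by an element $h'\in B$ of order 4. If $B=\Z_2$, let $h'=1$. The image of $(h,h')$ in $G$ is an involution. Thus $G$ has the inversion property, and the Surgery Theorem applies.
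\end{proof}

\begin{proof}[Proof of the Product Theorem]
For large $j$, the number $\widehat q=q^{2^j}$ is congruent to 1 modulo any given power of 2. So we can choose $j\geq1$ such that $\SL(2,\widehat q)$ contains both $S_4^*$ and $B$. By Proposition \ref{products}, each of $\PSL(2,\widehat q)\times\Z_2$ and $\SL(2,\widehat q)\circ B$ acts on a mod 2 homology sphere. Since $\PGL(2,q)\leq\PSL(2,q^2)$, these groups contain $\PGL(2,q)\times\Z_2$ and $\SL(2,q)\circ B$ respectively.
\end{proof}

Restricting to $\PSL(2,q)$, and using the Candidate Theorem for the converse, we arrive at our first classification.

\begin{simple}
A non-abelian finite simple group acts on a mod 2 homology sphere if and only if it is isomorphic to $\PSL(2,q)$ for some odd prime power $q\geq 5$.
\end{simple}

\bigskip

\section{Actions of semisimple groups}

The Product Theorem gives actions of $\PSL(2,q)$ and $\SL(2,q)$. Of the groups allowed by Theorem \ref{necessary}, this leaves the central products and $6\cdot A_6$.

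\begin{prop}\label{central}
Let $q,q'\geq5$ be odd prime powers with $\gcd(n(q),n(q'))=1$. Then $G=\SL(2,q)\circ\SL(2,q')$ acts on a mod 2 homology sphere.
\end{prop}

\begin{proof}
Let $\Gt=\SL(2,q)\times\SL(2,q')$ and $\varepsilon=(-1,-1)$. Condition $(*)$ and the inversion property follow exactly as in Proposition \ref{products}. We apply the Gluing Lemma with $\Gamma=A_4$, so that $r=1$ and $x_1$ has order 4. Let $\varphi:A_4^*\to\Gt$ be injective in each coordinate, and write $\varphi(x_1)=(a,b)$. Hypothesis (3) holds since all non-central involutions of $G$ are conjugate.

Let $n=n(q)$ and $n'=n(q')$. We identify $T(a)\times T(b)$ with $\Z_{4n}\times\Z_{4n'}$ so that $(a,b)$ corresponds to $(n,n')$. Since $n$ and $n'$ are relatively prime, the homomorphism to $\Z_{4nn'}$ given by $(k,l)\mapsto n'k-nl$ is onto. Its kernel has order 4, and hence is generated by $(n,n')$. So there is a pair $(u,u')$ which together with $(a,b)$ generates $T(a)\times T(b)$.

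By applying Lemma \ref{twist} in each factor, we obtain an automorphism $\delta$ of $\Gt$ which fixes $(a,b)$ and sends $\varphi(y_1)$ to $(u,u')\varphi(y_1)$. Let $\psi=\delta\varphi$ and $g_1=1$. Then hypothesis (1) holds. The three elements in hypothesis (2) generate a group which contains $T(a)\times T(b)$ and an element inverting both $a$ and $b$. So hypothesis (2) holds as well. Thus $G$ has an admissible action, and the Surgery Theorem completes the proof.
\end{proof}

\begin{prop}\label{six}
The group $H=6\cdot A_6$ acts on a mod 2 homology sphere.
\end{prop}

\begin{proof}
Let $\Z_4=\gen{\iota}$, let $\Gt=H\times\Z_4$, and let $G=H\circ\Z_4$. Since $H$ is a universal central extension, $H_2(\Gt;\Z)=0$. So $(*)$ holds.

The group $H$ is a central extension of $\SL(2,9)$ by $\Z_3$, and each element of order 4 in $\SL(2,9)$ has a unique lift of order 4. It follows that the elements of order 4 in $H$ are all conjugate, and that their centralizers are cyclic of order 24. The involutions of $G$ are the central involution $z\in H$ and the conjugates of $t=[a,\iota]$, where $a$ has order 4. The centralizer of $t$ is $A=\Z_{24}\times\gen{t}$, where $z\in\Z_{24}$.

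Let $A$ act on $S^1\times D^2$ so that $\Z_{24}$ rotates the first factor and $t$ rotates the second. Let $N=G\times_A(S^1\times D^2)$. Then $G$ acts freely on $\partial N$, the set $\fix(z)$ is empty, and $\fix(t)$ is a single circle. The surface $\partial N/G$ is a torus. Its monodromy lifts to $\Gt$, because the preimage of $A$ is abelian. By Lemma \ref{cap}, $G$ has an admissible action.

Finally, let $g\neq 1$ be an element of $G$ of odd order which is conjugate to its inverse. Then $g$ is a non-central element of $H$, and it is inverted by some $h\in H$. By Lemma \ref{invert}, the image of $h$ in $\SL(2,9)$ has order 4. After multiplying by a central element, we can assume that $h$ has order 4. Then the involution $[h,\iota]$ inverts $g$. By the Surgery Theorem, $G$ acts on a mod 2 homology sphere, and hence so does its subgroup $H$.
\end{proof}

Theorem \ref{necessary}, the Product Theorem, and Propositions \ref{central} and \ref{six} together give our second classification.

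\begin{semisimple}
A finite semisimple group acts on a mod 2 homology sphere if and only if it is isomorphic to $\PSL(2,q)$, to $\SL(2,q)$, to $6\cdot A_6$, or to $\SL(2,q)\circ\SL(2,q')$ with $\gcd(n(q),n(q'))=1$, where $q,q'\geq 5$ are odd prime powers.
\end{semisimple}

\end{document}
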